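\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BE}{\mathbb{E}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Err}{\mathrm{Err}}
\newcommand{\Gin}{G^{\mathrm{in}}}
\newcommand{\Gout}{G^{\mathrm{out}}}
\newcommand{\Pin}{\Phi^{\mathrm{in}}}
\newcommand{\Pout}{\Phi^{\mathrm{out}}}

\begin{document}

\title{Differentiability of the critical curve for enhanced random sequential adsorption}
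\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Run random sequential adsorption on $\Z^2$, with rate $\lambda$ at even sites and rate $1$ at odd sites. Call a site black if it ends up even and occupied, or odd and blocked, and white otherwise. Award each diagonal connection to black with probability $p$, and otherwise to white. We prove that the black and white percolation thresholds coincide for every $p\in[0,1]$, as conjectured by Daniels and Penrose. We then prove that the common threshold is a continuously differentiable function of $p$ on the closed interval $[0,1]$, with strictly negative derivative. Previously it was known to be Lipschitz. We also obtain box-crossing estimates on the critical curve and, in every dimension, exponential decay of subcritical connection probabilities.
\end{abstract}
\textbf{Key words:} Random sequential adsorption, dependent percolation, critical curve, pivotal sites, ratio limit theorem
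\newline
\textbf{MSC:} 60K35, 82B43

\section{Introduction}
\label{secintro}

Random sequential adsorption (RSA) models the irreversible deposition of particles that exclude one another; see \cite{Evans} for the physical background. In the version studied here, the sites $x\in\Z^d$ have independent exponential arrival times $T_x$. The rate is $\lambda>0$ if $x$ is even (has even coordinate sum) and $1$ if $x$ is odd. At its arrival time a site becomes \emph{occupied}, unless a neighbour is already occupied, in which case it is \emph{blocked}. The occupied even sites and blocked odd sites are called \emph{black}, and all other sites \emph{white}. A colour \emph{percolates} if it has an infinite connected component.

For $d=2$, Penrose and Rosoman \cite{PR} showed that the threshold in $\lambda$ for black percolation is finite and exceeds $1$. They did so by means of \emph{enhanced RSA} (eRSA). Put a new vertex, called a \emph{diamond}, at the centre of each unit square and join it to the four corners. This gives a triangulation $\Lambda$ of the plane. Colour the diamonds independently, black with probability $p$ and white otherwise. When $p=0$, black connectivity in $\Lambda$ is that of the original model. Set
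\begin{align*}
\lambda_c^+(p)&:=\inf\{\lambda:\text{black percolates in eRSA}(\lambda,p)\},\\
\lambda_c^-(p)&:=\sup\{\lambda:\text{white percolates in eRSA}(\lambda,p)\}.
\end{align*}

The closest earlier result is Theorem 1.1 of Daniels and Penrose \cite{DP}. It says that $\lambda_c^-\le\lambda_c^+$, with equality on $(0,1)$, that neither colour percolates at its own threshold, and that $\lambda_c^+(1/2)=1$. It also says that $\lambda_c^+$ and $\lambda_c^-$ are strictly decreasing and Lipschitz on $[\eps,1]$ and $[0,1-\eps]$ respectively, with a Lipschitz inverse on $[\eps,1-\eps]$. Equality at $p=0$ and $p=1$, and so for RSA itself, is left there as a conjecture. Our main result settles the conjecture and improves the regularity from Lipschitz to $C^1$, up to and including the endpoints. Throughout, rectangles in the plane are parallel to the axes and have corners in $\Z^2$, unless stated otherwise.

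\begin{theorem}
\label{main}
(i) For every $p\in[0,1]$ we have $\lambda_c^-(p)=\lambda_c^+(p)=:\lambda_c(p)$.

(ii) If $\lambda<\lambda_c(p)$ (respectively $\lambda>\lambda_c(p)$), the probability that a black (respectively white) path joins the origin to distance $n$ decays exponentially in $n$. If $\lambda=\lambda_c(p)$, then each colour crosses any given rectangle of aspect ratio at most $\beta$ the long way with probability at least $c(\beta)>0$, where $c(\beta)$ does not depend on $p$.

(iii) The function $\lambda_c$ is continuously differentiable on $[0,1]$, and $\lambda_c'(p)<0$ for every $p\in[0,1]$.
\end{theorem}

Derivatives at the endpoints are one-sided. By (iii), $\lambda_c$ is a $C^1$ diffeomorphism of $[0,1]$ onto its image. The exponential decay is a special case of the next result, which does not need planarity. Write $\theta_n(\lambda)$ for the probability that a black path joins the origin to a site of sup-norm $n$, and $\theta:=\lim_n\theta_n$.

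\begin{theorem}
\label{sharp}
Consider RSA on $\Z^d$ with $d\ge2$, or eRSA with any fixed $p\in[0,1]$. There exists $\lambda_*\in(0,\infty)$ such that $\theta_n(\lambda)$ decays exponentially in $n$ for each $\lambda<\lambda_*$, and $\theta(\lambda)\ge c(\lambda-\lambda_*)$ for some $c>0$ and all $\lambda\in[\lambda_*,\lambda_*+1]$.
\end{theorem}

We prove Theorem \ref{main} in Section \ref{secProof}, postponing Theorem \ref{sharp} and two propositions to later sections. Theorem \ref{sharp} is obtained by the method of Duminil-Copin, Raoufi and Tassion \cite{DRT}, which rests on the inequality of \cite{OSSS}; see \cite{AABT} for its use in planar spin dynamics. What makes it work here is that a common rescaling of all the rates has no effect. The derivative in $\lambda$ therefore controls the influence of the odd sites as well as the even ones, with no help from the diamonds.

Most of the paper concerns part (iii). Enhancement arguments in the style of Aizenman and Grimmett \cite{AG}, as used in \cite{PR,DP}, bound the ratio of the two partial derivatives of a crossing probability. For differentiability we need this ratio to \emph{converge}. Thus we show that, near a pivotal point, the relative chances that a diamond or an arrival time is responsible are almost independent of the distant configuration.

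For independent percolation, ratio limit theorems of this kind go back to Kesten \cite{KIIC}, and for four arms to Garban, Pete and Schramm \cite{GPS}. From \cite{GPS} we take the idea that a cycle of four monochromatic arcs decouples its inside from its outside. The coupling there relies on separation of arms \cite{K87}. Separation has been extended to some dependent models, such as Voronoi percolation \cite{Van}. Recently Gassmann, Manolescu and Mohanarangan \cite{GMM} gave a model-independent method for exposing arms, from which they derive separation using a spatial Markov property.

RSA has dependence of unbounded range, and we proceed differently. We show only that the arms are extendable at \emph{most} scales, which follows from a count of bad scales. We join extendable arms by a lemma that uses only monotonicity, locality and box crossings. A martingale argument then replaces the coupling. One step of the joining lemma adapts Garban's bound on the number of pivotal squares \cite[Appendix B]{SS} (see also \cite{OS,BN}), and the use of such a bound to keep pivotal squares off a curve comes from Schramm and Smirnov \cite{SS}.

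\section{Proof of Theorem \ref{main}}
\label{secProof}

We begin with some general facts. Lemmas \ref{basic}--\ref{shield} also hold on $\Z^d$, with the diamonds omitted.

A \emph{site} is a point of the integer lattice, and a \emph{vertex} is a site or a diamond. The \emph{variable} at a site is its arrival time, and the variable at a diamond is its colour. To \emph{raise} a variable is to make an even site earlier, an odd site later, or a diamond black. The words \emph{increasing} and \emph{decreasing} refer to this order. Ties between arrival times are broken by a fixed ordering of the sites. Let $B_r(x)$ be the closed sup-norm ball of radius $r$ about $x$, and $B_r:=B_r(0)$. Positive constants $c,C$ may change from line to line. They are uniform over $p\in[0,1]$ and over $\lambda$ in compact subsets of $(0,\infty)$.

A nearest-neighbour path of sites is \emph{descending} if the arrival times decrease along it. For a given self-avoiding path $\gamma$ of $r$ sites, the memoryless property gives
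\begin{equation}
\label{desc}
\BP[\gamma\text{ is descending}]\le C^r/r!.
\end{equation}
So almost surely there is no infinite descending path. This property survives any change to finitely many variables, and we consider only configurations that have it. The final states are then determined recursively: a site is occupied if and only if no earlier neighbour is occupied.

\begin{lemma}
\label{basic}
(a) The state of $x$ is determined by the times at the sites that lie on, or next to, descending paths from $x$. It is the same for RSA on any induced subgraph containing those sites.

(b) Raising variables never turns a black vertex white. The same holds for RSA on a subgraph.

(c) For any set $U$ of sites, the states off $U$ are determined by the times off $U$ and the states of those sites of $U$ that have a neighbour off $U$.
\end{lemma}

\begin{proof}
Part (a) is immediate from the recursion. Part (b) is known (see \cite{PS,PR}), but the proof is short. Suppose that $\tilde T$ is obtained by raising $T$, and that an even site $x$ is occupied for $T$ but not for $\tilde T$. Then some neighbour $y$ is occupied for $\tilde T$, with $T_y\le\tilde T_y<\tilde T_x\le T_x$. This $y$ is blocked for $T$, so it has a neighbour $x'$, occupied for $T$, with $T_{x'}<T_y$. Now $x'$ is blocked for $\tilde T$, and repeating the step gives an infinite descending path. Hence occupied even sites remain occupied. Since an odd site is black exactly when it has an occupied neighbour, (b) follows.

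For (c), a site off $U$ is occupied if and only if it has no occupied neighbour in $U$ and no earlier occupied neighbour off $U$. This recursion has a unique solution.
\end{proof}

We use the Harris inequality for the independent variables, often in the following mixed form (compare \cite{K87}). Let $U^+,U^-$ be disjoint sets of variables. Suppose $A^+$ is increasing and determined by $U^+$, and $A^-$ is decreasing and determined by $U^-$. If $E$ is increasing in $U^+$ and decreasing in $U^-$, then
\begin{equation}
\label{harris}
\BP[E\cap A^+\cap A^-]\ge\BP[E]\,\BP[A^+]\,\BP[A^-].
\end{equation}
To see this, condition on the other variables and reverse the order on $U^-$.

For a finite set $K$ of sites, let $A^+(K)$ be the event that the even sites within graph distance $1$ of $K$ arrive before time $1$, and the odd sites within graph distance $2$ of $K$ arrive after time $1$. This event is increasing, has probability at least $c^{|K|}$, and makes $K$ black. Exchanging the parities gives a decreasing event $A^-(K)$ that makes $K$ white.

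Let $f$ be the indicator that two given sets of sites are joined by a black path inside a given box with integer corners. Put $h:=\BE f$ and $u:=\log\lambda$. Let $I_v$ be the probability that resampling the variable at $v$ changes $f$. For a site $x$, let $J_x$ be the probability that $f$ changes when $T_x$ is replaced by $T_x+T_x'$, with $T_x'$ an independent copy of $T_x$. For a diamond $v$, let $J_v$ be the probability that its two colours give different values of $f$. Margulis--Russo formulae like the following appear in \cite{PR,DP}.

\begin{lemma}
\label{russo}
The function $h$ is $C^1$, and $I_v\le2J_v$ for every vertex $v$. Moreover
\[
\partial_uh=\sum_{x\ \mathrm{even}}J_x=\sum_{x\ \mathrm{odd}}J_x,
\qquad
\partial_ph=\sum_{v\ \mathrm{diamond}}J_v .
\]
\end{lemma}

\begin{proof}
First run RSA in a large finite box, and write $\lambda_x$ for the rate at $x$. Given the other variables, $f$ is monotone in $T_x$, with some threshold $\tau\in[0,\infty]$. With $w=e^{-\lambda_x\tau}$ we have
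\[
I_x=2\,\BE[w(1-w)],\qquad J_x=\BE[w\log(1/w)],\qquad \lambda_x\,\partial h/\partial\lambda_x=\pm J_x,
\]
the sign being positive for even $x$ and negative for odd $x$. In particular $I_x\le2J_x$. Multiplying all the rates by one constant leaves $h$ unchanged, so the even and odd sums agree. For diamonds, use Russo's formula and $I_v=2p(1-p)J_v$.

Now let the box grow. By \eqref{desc} and Lemma \ref{basic}(a), each term converges locally uniformly in the parameters, and the terms are dominated by a summable sequence.
\end{proof}

\begin{lemma}
\label{shield}
Let $U,V$ be finite sets of vertices. Let $f^+$ and $f^-$ be the maximum and minimum of $f$ over all values of the variables in $U$. Suppose that an increasing event $A^+$ and a decreasing event $A^-$ are determined by the variables in $V$, that each has probability at least $a>0$, and that $f=f^\pm$ on $A^\pm$. Then
\[
\BP[f^+\ne f^-]\le a^{-2}\sum_{v\in V}I_v.
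\]
\end{lemma}

\begin{proof}
Let $\cW$ be generated by the variables off $V$. By the Harris inequality, $\BE[f|\cW]\ge a\,\BE[f^+|\cW]$ and $\BE[1-f|\cW]\ge a\,\BE[1-f^-|\cW]$. Multiplying, and using the Harris inequality once more, we get
\[
\mathrm{Var}(f|\cW)\ge a^2\,\BE[f^+(1-f^-)|\cW].
\]
By the Efron--Stein inequality, the left side has mean at most $\sum_{v\in V}I_v$.
\end{proof}

Apply this with $U=\{v\}$ and the events $A^\pm(K)$, where $K=\{v\}$ if $v$ is a site, and $K$ is the set of corners of $v$ if $v$ is a diamond. The hypothesis $f=f^\pm$ holds for a site by Lemma \ref{basic}(b,c). It holds for a diamond because a diamond whose corners all have one colour is irrelevant. Thus
\begin{equation}
\label{JI}
J_v\le C\sum_{\text{sites }y\in B_3(v)}I_y .
\end{equation}
With Lemma \ref{russo} this gives
\begin{equation}
\label{total}
\sum_vI_v\le C\,\partial_uh,\qquad 0\le\partial_ph\le C\,\partial_uh .
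\end{equation}
The second bound is a version of one half of \cite[Proposition 2.1]{DP}.

We return to the plane. For a rectangle $R$, let $f_R$ be the indicator of a black left--right crossing. As $\Lambda$ is a triangulation, $f_R=0$ exactly when there is a white top--bottom crossing. Shifting by a unit vector, rescaling time and exchanging the colours turns eRSA$(\lambda,p)$ into eRSA$(1/\lambda,1-p)$. So statements about black have counterparts for white. We quote two results.

\begin{itemize}
\item[(F1)] \cite[Lemma 2.5]{DP} There are constants $\kappa>0$ and $n_0$ with the following property. If for some $n\ge n_0$ a given colour crosses a $6n$ by $2n$ block of sites the long way with probability exceeding $1-\kappa$, then that colour percolates.
\item[(F2)] \cite[Theorem 1]{KST} For each $\beta\ge1$ there is an increasing homeomorphism $\psi_\beta$ of $[0,1]$ with the following property. For any positively associated bond percolation on $\Z^2$ that is invariant under the symmetries of $\Z^2$, if $[-\beta n,\beta n]\times[-n,n]$ is crossed the short way with probability $s$, then it is crossed the long way with probability at least $\psi_\beta(s)$.
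\end{itemize}

\begin{proof}[Proof of Theorem \ref{main}(i) and (ii)]
In Theorem \ref{sharp} we have $\lambda_*=\lambda_c^+(p)$. So for $\lambda<\lambda_c^+(p)$, black connections decay exponentially, and white crosses the blocks in (F1) with probability tending to $1$. Hence white percolates, and $\lambda_c^+(p)\le\lambda_c^-(p)$. The reverse inequality is in \cite[Theorem 1.1(i)]{DP}. Exponential decay for white follows by symmetry.

Now let $\lambda=\lambda_c(p)$. For $n\ge n_0$, the crossing probability in (F1) is at most $1-\kappa$ for each colour. Otherwise, by continuity, that colour would percolate on both sides of $\lambda_c(p)$. Thus, for each colour, $B_{4n}$ contains a path of that colour of diameter at least $n$ with probability at least $\kappa$.

The odd sites form a rotated square lattice, whose bonds are diagonals of unit squares. Call such a bond open if both its ends are black and at least one of the other three vertices of its unit square (two even corners and a diamond) is black. This bond process is positively associated and has all the symmetries of the rotated lattice. Since the four neighbours of a black even site are black, black paths and open paths shadow each other within a bounded distance.

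A path of diameter $n$ in $B_{4n}$ crosses, the short way, one of a bounded number of congruent rotated rectangles of size comparable to $n$. By a union bound and (F2), long-way crossings of such rectangles have probability bounded below. Chaining these crossings with the Harris inequality gives the bound in (ii) for large rectangles, and the events $A^+(K)$ give it for small ones. The argument for white is the same.
\end{proof}

From now on, parameters are written $q=(u,p)$, and $\phi(p):=\log\lambda_c(p)$. We call $q$ \emph{critical} if $u=\phi(p)$ and \emph{subcritical} if $u<\phi(p)$. For $f=f_R$ and even $x$, set
\[
Z_x^0:=J_x,\qquad Z_x^1:=J_{x+(1/2,1/2)}+J_{x+(1/2,-1/2)},\qquad Z_x:=Z_x^0+Z_x^1 .
\]
Then $\partial_uh=\sum_xZ_x^0$ and $\partial_ph=\sum_xZ_x^1$, where the sums run over even sites.

An \emph{$m$-environment} is a rectangle $R\supset B_{5m}$ together with values for all the variables outside $B_{2m}$. Let $z^0,z^1,z$ be the versions of $Z^0_0,Z^1_0,Z_0$ conditioned on these values. Call the environment \emph{active} if $z\ge m^{-10}$. The next proposition is our ratio limit theorem; the point is that $\rho$ does not depend on the environment.

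\begin{proposition}
\label{ratio}
Fix a critical point and $\eps>0$. For all large $m$ there exist $\rho\in[0,1]$ and $c_m>0$ such that, in every active $m$-environment,
\[
|z^1-\rho z|\le\eps z\qquad\text{and}\qquad z^1\ge c_mz .
\]
\end{proposition}

The second proposition turns such local inequalities into information about the critical curve.

\begin{proposition}
\label{direction}
Fix a critical point $q_0$ and $\eps\in(0,1)$. The following holds for all large $m$. Suppose that $a,b\ge-1$, and that at $q_0$ we have $az^0+bz^1\ge\eps z$ in every active $m$-environment. Then $q_0$ has a neighbourhood $\cN$ in $\R\times[0,1]$ such that, if $q\in\cN$ is critical, $\tau>0$ and $q+\tau(a,b)\in\cN$, then $q+\tau(a,b)$ is not subcritical.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}(iii)]
For $p<p'$ put $D(p,p'):=(\phi(p)-\phi(p'))/(p'-p)\ge0$. By \eqref{total} there is a constant $L$ such that, near the critical curve, moving in the direction $(L,-1)$ does not decrease crossing probabilities. By part (ii), a short move of this kind from a critical point cannot end at a subcritical one. Hence $D\le L$.

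Fix $p_0\in[0,1]$ and a small $\eps>0$. Take $m$ large and $\rho$ as in Proposition \ref{ratio} at $q_0=(\phi(p_0),p_0)$. Both of the vectors
\[
(2\eps-\rho,\ 1-\rho+2\eps)\qquad\text{and}\qquad(\rho+2\eps,\ \rho+2\eps-1)
\]
satisfy the hypothesis of Proposition \ref{direction}. Let $p<p'$ be close to $p_0$. Following the first vector from $(\phi(p),p)$ until the second coordinate is $p'$, we get
\[
D(p,p')\ge\frac{\rho-2\eps}{1-\rho+2\eps},\qquad\text{that is,}\qquad \frac{D}{1+D}\ge\rho-2\eps .
\]
Since $D\le L$, it follows that $\rho+2\eps<1$ if $\eps$ is small enough. So we may follow the second vector from $(\phi(p'),p')$ until the second coordinate is $p$, and this gives $D/(1+D)\le\rho+2\eps$.

Thus $D/(1+D)$ varies by at most $4\eps$ over all pairs $p<p'$ near $p_0$. As $\eps$ is arbitrary and $D\le L$, the quotient $D(p,p')$ has a finite limit as $(p,p')\to(p_0,p_0)$. This holds for every $p_0$, so $\phi$ is $C^1$.

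Finally, the vector $(-1/2,1/c_m)$ satisfies the hypothesis of Proposition \ref{direction} with $\eps=1/2$. Hence $\phi'(p_0)\le-c_m/2<0$.
\end{proof}

\section{A sharp threshold inequality}
\label{secsharp}

In this section we prove Theorem \ref{sharp}. We use two results in the form given in \cite[Section 2.3 and Lemma 3]{DRT}.

The first is the inequality of \cite{OSSS}. Suppose that an algorithm determines a Boolean function $f$ of countably many independent variables by revealing them one at a time, and stops almost surely. If it reveals the variable at $v$ with probability $\delta_v$, then $\mathrm{Var}(f)\le\sum_v\delta_vI_v$.

The second concerns a convergent, uniformly bounded sequence of nonnegative, increasing, differentiable functions $g_n$ on a compact interval. If $g_n'\ge ng_n/\sum_{j<n}g_j$ for all $n\ge1$, then there is a point $\lambda_*$ such that $g_n(\lambda)$ decays exponentially for $\lambda<\lambda_*$, and $\lim_ng_n(\lambda)\ge\lambda-\lambda_*$ for $\lambda>\lambda_*$.

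Let $\partial B_k$ be the set of sites of sup-norm $k$, and write $\leftrightarrow$ for connection by a black path. For each vertex $v$, let $v^*$ be a nearest even site.

\begin{lemma}
\label{reveal}
For $1\le k\le n$, the event $\{0\leftrightarrow\partial B_n\}$ is determined by an algorithm for which $\delta_v\le C\,\BP[v^*\leftrightarrow\partial B_k]$ for all $v$.
\end{lemma}

\begin{proof}
To \emph{test} a diamond, reveal its colour. To test a site $y$, reveal $T_y$, and then reveal the times at all neighbours of each site found to be reachable from $y$ by a descending path. By Lemma \ref{basic}(a), this determines the colour of $y$. The algorithm tests the sites of $\partial B_k$. It then keeps testing vertices of $B_n$ adjacent to the part of the black cluster of $\partial B_k$ found so far, until none remain. It determines the event, and the indicator $F_y$ that $y$ is tested is increasing.

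A diamond $v$ is tested only if one of its corners is joined to $\partial B_k$. The bound for $v$ follows from the Harris inequality and the event $A^+(K)$, with $K$ the set of corners.

If the time at a site $x$ is revealed, there is a self-avoiding path $\gamma=(x_0,\ldots,x_r)$, with $r\ge0$ and $x_r=x$, such that $y:=x_0$ is tested and $(x_0,\ldots,x_{r-1})$ is descending. Fix $\gamma$. Let $F_y^+$ be the maximum of $F_y$ over the times on $\gamma$, which is independent of those times. By \eqref{desc}, the probability that $\gamma$ has the two properties is at most $(C^r/r!)\,\BE F_y^+$.

Let $A:=A^+(\gamma\cup\{x^*\})$. On $A$, raising the variables on $\gamma$ changes no colour, by Lemma \ref{basic}(b,c), so $F_y=F_y^+$. Also, if $A$ occurs and $y$ is tested, then $x^*\leftrightarrow\partial B_k$. By the Harris inequality,
\[
c^{r+2}\,\BE F_y^+\le\BE[F_y^+\1_A]\le\BP[x^*\leftrightarrow\partial B_k].
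\]
Now sum over $r$ and over the at most $(2d)^r$ choices of $\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
An even site is occupied if it arrives before time $\lambda^{-1/2}$ and all its neighbours arrive after that time. These events have finite-range dependence, and their probability tends to $1$ as $\lambda\to\infty$. By comparison with independent percolation \cite{LSS}, for large $\lambda$ black percolates and white does not. By symmetry, black does not percolate for small $\lambda$.

Work on a compact interval of values of $\lambda$ containing the black threshold in its interior. By invariance under even translations, $\sum_{k=1}^n\BP[v^*\leftrightarrow\partial B_k]\le2\sum_{j<n}\theta_j$. Average the inequality of \cite{OSSS} over the algorithms in Lemma \ref{reveal} and use \eqref{total}. This gives
\[
\theta_n(1-\theta_n)\le\frac Cn\Big(\sum_{j<n}\theta_j\Big)\frac{d\theta_n}{d\lambda}.
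\]
Since $1-\theta_n\ge\BP[0\text{ is white}]\ge c$, the second result quoted above applies to a constant multiple of $(\theta_n)$.
\end{proof}

\section{Arm events for eRSA}
\label{secarms}

In this section and the next we fix a critical point, a large $m$ and an $m$-environment. Probabilities refer to the variables in $B_{2m}$. No constant, and no lower bound on $m$, depends on the environment.

Let $\ell:=\lfloor m^{1/4}\rfloor$ and let $|\cdot|$ be the Euclidean norm. Define the \emph{truncated colouring} $\sigma$ as follows. A site $y$ with $|y|\le m$ gets its colour from RSA on $B_\ell(y)$. A site $y$ with $|y|>m$ gets its colour from RSA on $\{x:|x|>m/2\}$. Diamonds keep their colours. Then $\sigma$ is increasing in the variables.

Let $\Err$ be the event that $B_{2m}$ contains a descending path of at least $\ell/3$ sites. By \eqref{desc}, $\BP[\Err]\le m^{-100}$. Off $\Err$, the colouring $\sigma$ is the true one, and this remains so if $T_0$ is changed. Unless stated otherwise, colours now refer to $\sigma$. A \emph{black curve} is a curve in the union of the black vertices and the edges joining them, and white curves are defined likewise. Curves of opposite colours are disjoint.

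Write points of the plane as $e^{2\pi(t+i\vartheta)}$, with \emph{level} $t$ and angle $\vartheta\in\R/\Z$. We measure distance by the sup-norm in $(t,\vartheta)$, and write $Q(y,r)$ for the closed square of radius $r$ about $y$. All levels named below lie in the \emph{window} $m^{1/2}\le e^{2\pi t}\le m/4$. There, the range of dependence between variables and colours is $O(m^{-1/4})$. So for large $m$, regions at a fixed positive distance involve disjoint sets of variables.

Theorem \ref{main}(ii), the Harris inequality and the bound on $\BP[\Err]$ give the following for either colour, whenever $0<r\le1/10$ and $m$ is large in terms of $r$ and $L$.

\begin{itemize}
\item[(B1)] With probability at least $c$, not depending on $r$, there is a circuit of that colour in $Q(y,2r)\setminus Q(y,r)$ surrounding $y$. Using disjoint annuli, it follows that a curve of that colour joins $Q(y,r)$ to the complement of $Q(y,1/4)$ with probability at most $Cr^\alpha$, for some $\alpha>0$.
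\item[(B2)] Given a curve of length at most $L$, with probability at least $c(r,L)$ its $r$-neighbourhood contains a curve of that colour joining the $r$-neighbourhoods of its ends.
\end{itemize}

A \emph{downward terminal at level $a$} consists of fixed values for the variables at levels above $a$, a \emph{domain} containing $\{t\le a\}$, and four \emph{sources} $S_1,\ldots,S_4\subset\{t\ge a\}$. A \emph{$j$-arm} is a curve in the domain that starts in $S_j$, and is black for odd $j$ and white for even $j$. We require that whenever four arms, one for each $j$, reach a level below $a$, their first points on that level alternate in colour around the circle. The terminal is \emph{$\delta$-open} if, given the fixed values, the probability that four such arms reach level $a-3$ is at least $\delta$.

\emph{Upward terminals} are defined by reversing the direction of $t$. For these we also allow the colours in $B_\ell$, which lies far below the window, to be prescribed along with the fixed values.

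We use three kinds of sources, and in each case planarity gives the required alternation. They are the four sides of $R$, with domain $R$; the arcs of a cycle around the origin made of four monochromatic arcs, with domain its closed inside or outside; and four neighbours of a vertex $F\in B_\ell$, in cyclic order, with $F$ removed from the domain.

\begin{lemma}
\label{join}
For each $\delta>0$ there is $c(\delta)>0$ such that the following holds for large $m$. Take a $\delta$-open downward terminal at level $a$ and a $\delta$-open upward terminal at level $a-8$. Given their fixed values, with probability at least $c(\delta)$ the sources of the first are joined bijectively to those of the second, by curves of the corresponding colours lying in both domains.
\end{lemma}

\begin{proof}
Shift the levels so that $a=3$. The first two steps concern the downward terminal.

\emph{Step 1: few squares are essential.}
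For small $\eta$ with $1/\eta$ an integer, let $\cG_\eta$ be the grid of mesh $\eta$ in $[1,2]\times\R/\Z$. Fix $j$ and a closed set $U$. Let $g$ be the indicator that a $j$-arm reaches level $0$ avoiding $U$. Let $g_y$ be the same with $U\cup Q(y,\eta)$ in place of $U$. Call $y$ \emph{$(j,U)$-essential} if $g>g_y$. We claim that, uniformly in $U$,
\begin{equation}
\label{essential}
\sum_{y\in\cG_\eta}\BP[y\text{ is $(j,U)$-essential}]\le C\eta^{\alpha/2-1}.
\end{equation}

Let $E_y$ be the event in (B1), with $r=\eta$, for the colour opposite to that of the arm. Put $\xi_y:=1-\1_{E_y}/\BP[E_y]$. This is bounded, centred, and determined by the variables in $Q(y,3\eta)$. On $E_y$ we have $g=g_y$, and the Harris inequality gives $\BE[g_y|E_y]\le\BE g_y$. Hence
\[
\BE[g\xi_y]=\BE g-\BE[g_y|E_y]\ge\BE[g-g_y].
\]

Let $Y_y$ be the indicator that a curve of the arm's colour, in the domain and in $\{t\ge0\}$, joins level $0$ to $Q(y,4\eta)$. Then $\BE Y_y\le C\eta^\alpha$ by (B1). Neither $Y_y$ nor $g(1-Y_y)$ depends on the variables in $Q(y,3\eta)$. Therefore $\BE[g\xi_y]=\BE[g\xi_yY_y]$.

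Suppose $y,y'$ are at distance at least $10\eta$. Define $\tilde Y$ like $Y_y$, but with the curve required to avoid $Q(y',4\eta)$. Then
\[
Y_yY_{y'}=\tilde YY_{y'}+(Y_y-\tilde Y).
\]
The first term does not depend on the variables in $Q(y',3\eta)$, and the second does not depend on those in $Q(y,3\eta)$. So $\xi_yY_y$ and $\xi_{y'}Y_{y'}$ are orthogonal. Split $\cG_\eta$ into a bounded number of $10\eta$-separated classes. Summing over one class and using the Cauchy--Schwarz inequality,
\[
\sum_y\BE[g-g_y]\le\BE\Big[g\sum_y\xi_yY_y\Big]\le\Big(\sum_y\BE[\xi_y^2Y_y]\Big)^{1/2}\le C(\eta^{-2}\eta^\alpha)^{1/2}.
\]
This proves \eqref{essential}.

\emph{Step 2: separated landing squares.}
Let $s$ be uniform on $[1,2]$ and independent of everything else. By \eqref{essential}, the probability that a $(j,U)$-essential point of $\cG_\eta$ lies within $\eta$ of level $s$ is at most $C\eta^{\alpha/2}$. So we can choose $\eta_1$ and then $\eta_2\le\eta_1$, depending only on $\delta$, such that with probability at least $1-\delta/4$ the following hold for $j=2,4$:
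\begin{itemize}
\item no point of $\cG_{\eta_1}$ within $\eta_1$ of level $s$ is $(j,\emptyset)$-essential;
\item for each $y\in\cG_{\eta_1}$, no point of $\cG_{\eta_2}$ within $\eta_2$ of level $s$ is $(j,Q(y,\eta_1))$-essential.
\end{itemize}
Put $r:=\eta_2/20$. On this event, if a white source has an arm to level $0$, then for any two points $x,x'$ of level $s$ it has one avoiding $Q(x,10r)\cup Q(x',10r)$.

For $j=1,3$ and $y\in\cG_r$, let $s_j(y)$ be the supremum of those $s'$ for which a $j$-arm reaches $Q(y,r)$ within $\{t\ge s'\}$. These are finitely many numbers, independent of $s$. Choose $r'\le r/10$, the reciprocal of an integer depending only on $\delta$, such that with probability at least $1-\delta/4$ none of them lies in $[s,s+10r']$.

With probability at least $\delta/2$, both these events occur and four arms reach level $0$. Suppose this happens. Let $x_1,x_3$ be the first points of the black arms on level $s$. Choose white arms avoiding $Q(x_1,10r)\cup Q(x_3,10r)$, and let $x_2,x_4$ be their first points on level $s$. Let $y_j$ be a point nearest to $x_j$, in $\cG_r$ for odd $j$ and in $\cG_{r'}$ for even $j$. The angles of the $y_j$ alternate in colour, and hence are pairwise at least $9r$ apart. For odd $j$ we have $s_j(y_j)\ge s$, and so $s_j(y_j)>s+10r'$. Thus the following event $\mathcal L$ occurs:
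\begin{itemize}
\item for $j=1,3$, a $j$-arm reaches $Q(y_j,r)$ within $\{t\ge s+10r'\}$;
\item for $j=2,4$, a $j$-arm reaches $Q(y_j,r')$ within $\{t\ge s\}\setminus(Q(y_1,9r)\cup Q(y_3,9r))$.
\end{itemize}
The number of possible quadruples $(y_j)$ depends only on $\delta$. So there are deterministic $s,y_1,\ldots,y_4$, positioned as above, for which $\BP[\mathcal L]\ge c(\delta)$.

\emph{Step 3: corridors.}
In the same way, and with the same $r,r'$, the upward terminal gives an event $\mathcal L'$, with points $y_j'$ near a level in $[-4,-3]$. It is independent of $\mathcal L$. Relabel the $y_j'$, respecting colours, so that their cyclic order matches that of the $y_j$. Join $y_j$ to $y_j'$ by four curves of bounded length, at mutual distance at least $4r$, whose angles are constant outside $\{-2\le t\le0\}$.

Put $r_j:=r$ for odd $j$ and $r_j:=r'$ for even $j$. Let $V_j$ be the union of $Q(y_j,2r_j)$, $Q(y_j',2r_j)$ and the $r'$-neighbourhood of the $j$th curve. The sets $V_j$ are at mutual distance at least $r'$. The regions allowed for the white arms in $\mathcal L$ and $\mathcal L'$ are at distance at least $r'$ from $V_1\cup V_3$. The same holds for the black arms and $V_2\cup V_4$. So $\mathcal L\cap\mathcal L'$ is increasing in the variables that affect $V_1\cup V_3$, and decreasing in those that affect $V_2\cup V_4$.

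By (B1), (B2) and \eqref{harris}, with probability at least $c(\delta)$ the event $\mathcal L\cap\mathcal L'$ occurs and each $V_j$ contains, in its own colour, circuits around $Q(y_j,r_j)$ and $Q(y_j',r_j)$ and a curve joining these two squares. The arms and the joining curves must meet the circuits, which gives the required connections.
\end{proof}

We also need cycles of four arcs to occur with positive probability. For this we use a one-sided Markov property. The next lemma concerns the true colouring, with no environment fixed.

\begin{lemma}
\label{markov}
Let $S$ be a finite set of vertices, and $\cC$ the set of vertices joined to $S$ by black paths. Let $\Delta$ be a finite set with $\BP[\cC=\Delta]>0$, and let $\bar\Delta$ consist of $S$, $\Delta$ and the neighbours of $\Delta$. Suppose $E$ is determined by the colours off $\bar\Delta$ and is preserved when vertices are turned white. Then $\BP[E\,|\,\cC=\Delta]\ge\BP[E]$.
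\end{lemma}

\begin{proof}
The event $E_0:=\{\cC=\Delta\}$ says that $\Delta$ is black and $\bar\Delta\setminus\Delta$ is white. Write the configuration as $(\xi,\zeta)$, where $\xi$ lists the variables on $\bar\Delta$. Suppose $E_0$ occurs. Lowering any variables keeps $\bar\Delta\setminus\Delta$ white. By Lemma \ref{basic}(c), lowering $\zeta$ therefore preserves $E_0$, and lowering $\xi$ does not change the colours off $\bar\Delta$.

Let $\xi'$ be an independent copy of $\xi$. If $(\xi,\zeta)\in E_0$ and $(\xi',\zeta)\in E$, then $(\xi\wedge\xi',\zeta)\in E$, and hence $(\xi,\zeta)\in E$. Given $\xi$ and $\xi'$, the two events in this hypothesis are decreasing in $\zeta$. The Harris inequality and the independence of $\xi,\xi'$ give $\BP[E_0\cap E]\ge\BP[E_0]\,\BP[E]$.
\end{proof}

\begin{lemma}
\label{cycle}
There is $c_0>0$ such that the following holds for large $m$ and $[b-6,b+6]$ in the window. Let $\cM$ be generated by the variables at levels in $(b-2,b+2]$. There is an event $G\in\cM$ with $\BP[G]\ge c_0$, on which there is an $\cM$-measurable cycle $\Gamma$ in $\{|t-b|\le1\}$ that surrounds the origin and consists of four arcs of alternating colours. These arcs are the sources of a $c_0$-open downward terminal at level $b-2$ and of a $c_0$-open upward terminal at level $b+2$. Neither $G$ nor $\Gamma$ depends on the environment.
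\end{lemma}

\begin{proof}
Shift the levels so that $b=0$. Put $r:=1/100$, $y_1:=(0,1/4)$ and $y_3:=(0,3/4)$. Let $E_1$ be the event that some cycle of four alternating arcs surrounds the origin, with its black vertices in $Q(y_1,12r)\cup Q(y_3,12r)$ and its white vertices in
\[
\{|t|\le r\}\setminus(Q(y_1,2r)\cup Q(y_3,2r)).
\]
We first show that $\BP[E_1]\ge c$. By the bound on $\BP[\Err]$, it suffices to do this for the true colouring.

Let $S$ be the set of vertices in $Q(y_1,r)\cup Q(y_3,r)$. By (B1) and (B2), with probability at least $c$ there are, for $j=1,3$, a black circuit in $Q(y_j,4r)\setminus Q(y_j,2r)$, a black path joining it to $Q(y_j,r)$, and a white circuit in $Q(y_j,12r)\setminus Q(y_j,6r)$. Then $\cC=\Delta_1\cup\Delta_3$, where $\Delta_j\subset Q(y_j,12r)$ contains a circuit $\gamma_j$ surrounding $Q(y_j,2r)$.

Condition on such a value $\Delta$ of $\cC$. By Lemma \ref{markov} and (B2), with probability at least $c$ each of the strips $[-r,r]\times[1/4,3/4]$ and $[-r,r]\times[3/4,5/4]$ contains a path from $Q(y_1,r)$ to $Q(y_3,r)$ whose vertices off $\bar\Delta$ are white. On each path take the last vertex in $\Delta_1$ and the first later vertex in $\Delta_3$. The vertices strictly between these two are white and lie outside $\gamma_1$ and $\gamma_3$. The two vertices themselves lie on or outside $\gamma_1$ and $\gamma_3$ respectively. They are joined to $S$ within $\Delta$, and hence to these circuits. So the two white pieces can be linked by a black path in $\Delta_1$ and a black path in $\Delta_3$. This gives $E_1$.

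Now consider the truncated colouring, and the four columns of half-width $r$ centred on the angles $0,1/4,1/2,3/4$. The event $E_1$ is increasing in the variables affecting the columns at $1/4$ and $3/4$, and decreasing in those affecting the other two. By (B2) and \eqref{harris}, with probability at least $2c_0$, for some $c_0>0$, the event $E_1$ occurs and the columns are crossed from level $-5$ to level $5$ by curves of alternating colours.

Whenever $\{|t|\le1\}$ contains a four-arc cycle around the origin, let $\Gamma$ be the first one in a fixed ordering. Four alternating crossings, followed from level $-5$ until they first meet $\Gamma$, meet it in four different arcs. The same is true from level $5$. Let $G$ be the event that $\Gamma$ exists and that the conditional probability of four alternating crossings, given $\cM$, is at least $c_0$. Then $\BP[G]\ge c_0$, and on $G$ both terminals are $c_0$-open.
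\end{proof}

\section{Proof of Proposition \ref{ratio}}
\label{secratio}

We keep the setting of Section \ref{secarms}, and suppose that the environment is active. We may assume that $\eps\le1/6$. Let $\iota$ be independent and uniform on $\{0,1,2\}$, and define colourings $\sigma^+\ge\sigma^-$ as follows. If $\iota=0$, they are the truncated colourings with time $T_0$ and time $T_0+T_0'$ at the origin, respectively. If $\iota=1$ or $2$, they are $\sigma$ with the diamond $(1/2,1/2)$ or $(1/2,-1/2)$ made black and white, respectively. Both agree with $\sigma$ off $B_\ell$. Put
\[
\Phi:=f_R(\sigma^+)-f_R(\sigma^-),\quad X:=\1\{\iota\ne0\},\quad\mu:=\BE\Phi,\quad\BQ:=\BP[\,\cdot\,|\,\Phi=1].
\]
Then $3\mu$ and $3\,\BE[X\Phi]$ are within $3m^{-100}$ of $z$ and $z^1$ respectively. Hence $\mu\ge m^{-11}$, and $z^1/z=\BQ[X=1]+o(1)$ as $m\to\infty$.

Take levels $t_1<\cdots<t_{K+1}$ in the window, spaced $20$ apart, with $K\ge c\log m$. Let $\cV_k$ be generated by $\iota$, $T_0'$ and the variables at levels at most $t_k$, including $T_0$. Let $\cW_k$ and $\cW_k'$ be generated by the variables at levels above $t_k$ and above $t_k+8$ respectively.

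Given $\delta>0$, let $\Gout_k\in\cW_{k+1}$ be the event that the sides of $R$ form a $\delta$-open downward terminal at level $t_{k+1}$.

To define the inner counterpart, order the vertices of $B_\ell$. For $F\in B_\ell$, let $\sigma^F$ agree with $\sigma^+$ on the vertices before $F$ and with $\sigma^-$ on those after $F$. A \emph{label} is such a vertex $F$ together with four of its neighbours in cyclic order. There are at most $m$ labels. A label is \emph{valid} if $\sigma^+(F)\ne\sigma^-(F)$. Let $\Gin_k\in\cV_k$ be the event that some valid label, with the colouring $\sigma^F$, forms a $\delta$-open upward terminal at level $t_k$.

\begin{lemma}
\label{most}
There is $\delta=\delta(\eps)>0$ such that, for large $m$,
\[
\frac1K\sum_{k=1}^K\BQ[(\Gin_k\cap\Gout_k)^c]\le3\eps .
\]
\end{lemma}

\begin{proof}
Let $E_k\in\cW_k$ be the event that four arms from the sides of $R$ reach level $t_{k+1}-3$. If $\Phi=1$, then the black crossing in $\sigma^+$ and the white crossing in $\sigma^-$ both visit $B_\ell$, so every $E_k$ occurs. Off $\Gout_k$ we have $\BP[E_k|\cW_{k+1}]<\delta$. Let $\mathcal K$ be a set of indices. Conditioning successively, starting with the smallest index, we get
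\[
\BP\Big[\bigcap_{k\in\mathcal K}(E_k\setminus\Gout_k)\Big]\le\delta^{|\mathcal K|}.
\]
So the probability that $\Phi=1$ and at least $\eps K$ of the events $\Gout_k$ fail is at most $2^K\delta^{\eps K}$.

If $\Phi=1$, then by changing $\sigma^-$ into $\sigma^+$ one vertex at a time we find a vertex $F$, with $\sigma^+(F)\neq\sigma^-(F)$, that is pivotal in $\sigma^F$. So some valid label has four arms to the boundary of $R$. For each fixed label, repeat the argument above with $\cV_k$, starting with the largest index. It follows that the probability that $\Phi=1$ and at least $\eps K$ of the events $\Gin_k$ fail is at most $m2^K\delta^{\eps K}$.

Since $K\ge c\log m$, we can choose $\delta$ so that these two bounds sum to at most $m^{-12}$. Dividing by $\mu\ge m^{-11}$, we see that the average in the statement is at most $2\eps+1/m$.
\end{proof}

Fix this $\delta$. Put $X_k:=\BQ[X=1|\cW_k]$ and $X_k':=\BQ[X=1|\cW_k']$, taking versions with values in $[0,1]$. Since $\cW_{k+1}\subset\cW_k'\subset\cW_k$, orthogonality of martingale increments gives
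\begin{equation}
\label{mart}
\sum_{k=1}^K\BE_\BQ[(X_k'-X_{k+1})^2]\le1 .
\end{equation}

\begin{lemma}
\label{forget}
There are numbers $\rho_k\in[0,1]$, not depending on the environment, such that for large $m$,
\[
\BE_\BQ\big[\1_{\Gin_k\cap\Gout_k}\,|X_{k+1}-\rho_k|\big]\le C(\delta)\,\BE_\BQ|X_k'-X_{k+1}|.
\]
\end{lemma}

\begin{proof}
Take $\cM$, $G$ and $\Gamma$ from Lemma \ref{cycle} with $b=t_k+10$, and work on $G$. Let $\chi^\pm$ be the indicator that, in $\sigma^\pm$, the two black arcs of $\Gamma$ are joined by a black curve in the closed inside of $\Gamma$. Let $f^0$ be the indicator of a black crossing of $R$ that avoids the open inside of $\Gamma$. Define $f^1$ in the same way, but allow the crossing to jump between the two black arcs. A black curve can meet $\Gamma$ only in these arcs, so $f_R(\sigma^\pm)=f^0+\chi^\pm(f^1-f^0)$. Thus, on $G$,
\[
\Phi=\Pin\Pout,\qquad\text{where}\quad\Pin:=\chi^+-\chi^-,\quad\Pout:=f^1-f^0 .
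\]
Here $\Pout$ is $\cW_k'$-measurable, while $\Pin$ does not involve the variables above level $t_k+12$ or the environment. On $G$, set
\[
w:=\BE[\Pin|\cM],\qquad Y:=\BE[X\Pin|\cM]/w,
\]
with $Y:=0$ if $w=0$. Let $\rho_k:=\BE[Y|G]$. On $G$ we have $\BE[\Phi|\cW_k']=w\Pout$, and $X_k'=Y$ $\BQ$-almost surely.

We now apply Lemma \ref{join} twice. Suppose first that the four sources of a valid label are joined, in $\sigma^F$ and inside $\Gamma$, to the four arcs. Then in $\sigma^+$ the black arcs are joined through $F$, and in $\sigma^-$ the white arcs are joined through $F$. So $\Pin=1$. Suppose next that the four sides of $R$ are joined to the four arcs outside $\Gamma$. Then $f^1=1$. Also $f^0=0$, because the two white curves, together with a curve through the inside of $\Gamma$, separate the left side from the right. Hence, for some $c_1=c_1(\delta)>0$,
\[
w\ge c_1\BP[\Gin_k]\quad\text{on }G,\qquad
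\BE[\Pout|\cM,\cW_{k+1}]\ge c_1\quad\text{on }G\cap\Gout_k .
\]
The $\sigma$-fields $\cV_k$, $\cM$ and $\cW_{k+1}$ are independent under $\BP$. Therefore
\begin{align*}
\mu\,\BE_\BQ|X_k'-X_{k+1}|
&\ge\BE\big[\1_G\,w\,\Pout\,|Y-X_{k+1}|\big]\\
&\ge c_1^2\,\BP[\Gin_k]\,\BE\big[\1_G\1_{\Gout_k}|Y-X_{k+1}|\big]\\
&\ge c_0c_1^2\,\BE\big[\1_{\Gin_k\cap\Gout_k}|\rho_k-X_{k+1}|\big]\\
&\ge c_0c_1^2\,\mu\,\BE_\BQ\big[\1_{\Gin_k\cap\Gout_k}|\rho_k-X_{k+1}|\big].
\end{align*}
The third line uses Jensen's inequality, and the last uses $\Phi\le1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{ratio}]
Put $\rho:=K^{-1}\sum_k\rho_k$. Each $X_{k+1}$ has $\BQ$-mean $\BQ[X=1]$. So Lemmas \ref{most} and \ref{forget}, with \eqref{mart} and the Cauchy--Schwarz inequality, give
\[
|\BQ[X=1]-\rho|\le\frac1K\sum_{k=1}^K\BE_\BQ|X_{k+1}-\rho_k|\le3\eps+C(\delta)K^{-1/2}.
\]
Since $K\to\infty$ and $\eps$ is arbitrary, this proves the first assertion.

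For the second, Lemma \ref{most} gives an index $k$ with $\BQ[\Gout_k]\ge1/2$, and hence $\BP[\Gout_k]\ge m^{-11}/2$. Put $a:=t_{k+1}-8$, and consider those of the sites
\[
(0,2j),\quad(1-2j,0),\quad(1,1-2j),\quad(2j,1),\qquad j\ge1,
\]
that lie below level $a-1$. No two of them are adjacent. Let $E$ be the event that they all arrive before time $1$ and that all their neighbours arrive after time $1$. Then $\BP[E]\ge c^m$. On $E$ these sites are occupied, so four straight monochromatic rays leave the corners of the diamond $F=(1/2,1/2)$. The vertical rays are black and the horizontal rays are white.

Above level $a-2$, the event $E$ is increasing in the variables near the vertical axis and decreasing in those near the horizontal axis. Use a circuit around the end of each ray and a radial curve crossing it. By (B1), (B2) and \eqref{harris}, given $E$ all four rays extend to level $a+3$ with probability at least $c$. So, given $E$, the corners of $F$ form a $(c/2)$-open upward terminal at level $a$ with probability at least $c/2$. Since $E$ concerns only levels below $a$, Lemma \ref{join} gives
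\[
\BP[F\text{ is pivotal for }f_R\text{ in }\sigma\mid E]\ge c(\delta)\,m^{-11}.
\]

Given $E$, the arrival times are still independent, and their densities are at most $C$ times the original ones. So \eqref{desc} persists, and $\BP[\Err|E]\le m^{-100}$ for large $m$. Hence $z^1\ge\frac12c(\delta)m^{-11}c^m$. As $z\le3$, the second assertion follows.
\end{proof}

\section{Proof of Proposition \ref{direction}}
\label{secdirection}

Proposition \ref{ratio} says nothing about sites near the boundary of $R$. We control these by averaging over the positions of the sides. Let $\mathcal R_N$ be the set of rectangles $[-a_1,a_2]\times[-a_3,a_4]$ with each $a_i\in\{N+1,\ldots,2N\}$. In this section all colours are the true ones.

\begin{lemma}
\label{boundary}
For each integer $M\ge1$ there is a constant $C(M)$ such that, for all $N$,
\[
N^{-4}\sum_{R\in\mathcal R_N}\ \sum_{y\in\Z^2:\,B_M(y)\not\subset R}I_y(f_R)\le C(M).
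\]
\end{lemma}

\begin{proof}
Let $d_y-1$ be the largest number of sites in a descending path that avoids $y$ and ends next to $y$. By Lemma \ref{basic}(a), changing $T_y$ alters colours only in $B_{d_y-1}(y)$. The event $\{d_y\ge j\}$ is determined by the times in $B_j(y)$. By \eqref{desc}, its probability is at most $b_j:=C^j/j!$.

Fix $a_2,a_3,a_4$, and consider the sites $y=(y_1,y_2)$ with $y_1<M-a_1$. By exchangeability, $I_y$ is twice the probability that resampling $T_y$ changes $f_R$ from $0$ to $1$. Let $\Xi$ be the infimum of the integers $i\le a_2$ for which $[i,a_2]\times[-a_3,a_4]$ has a black left--right crossing before the resampling, with $\Xi:=a_2+1$ if there are none. This does not depend on $a_1$ or $y$.

If the resampling changes $f_R$ from $0$ to $1$, then $B_{d_y}(y)$ meets $R$ and $-a_1<\Xi\le y_1+d_y$. Hence
\[
y\in B_{2N+d_y},\qquad|y_1-\Xi|\le M+d_y,\qquad-d_y\le y_1+a_1<M .
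\]
The last condition allows at most $M+d_y$ values of $a_1$. Let $n_{ij}$ count the sites $y\in B_{2N+j}$ with $y_1=i$ and $d_y\ge j$. The sum of $I_y(f_R)$ over $a_1$ and the sites under consideration is then at most
\[
2\sum_{j\ge1}(M+j)(2M+2j+1)\,\BE\max_in_{ij}.
\]
Each $n_{ij}$ has mean at most $C(N+j)b_j$ and variance at most $Cj(N+j)b_j$. There are at most $C(N+j)$ relevant values of $i$. So
\[
\BE\max_in_{ij}\le\max_i\BE n_{ij}+\Big(\sum_i\mathrm{Var}(n_{ij})\Big)^{1/2}\le C(N+j)\sqrt{jb_j}.
\]
The sum is therefore at most $C(M)N$, as required. The right side of $R$ is treated in the same way. For the top and bottom, use white crossings and changes of $f_R$ from $1$ to $0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{direction}]
For an $m$-environment, let $\Pi$ be the indicator that $f_R$ is not constant as a function of the variables in $B_{2m}$. If $\Pi=0$ then $z^0=z^1=0$, whatever the parameters. In an inactive environment we have $az^0+bz^1\ge-z\ge\eps z-2m^{-10}\Pi$. The joint law of $T_0'$ and the variables in $B_{2m}$ is continuous in $q$ for the total variation distance. So $q_0$ has a convex neighbourhood $\cN$ on which, in every $m$-environment,
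\begin{equation}
\label{local}
az^0+bz^1\ge\eps z-3m^{-10}\Pi .
\end{equation}

Fix a rectangle $R$ and put $h:=\BE f_R$. Call an even site $x$ \emph{interior} if $B_{5m}(x)\subset R$, and let $\Pi_x$ be the translate of $\Pi$ to $x$. Let $A^+$ be the event that $B_{4m}(x)\setminus B_{3m}(x)$ contains a black circuit around $B_{3m}(x)$ whatever the variables outside $B_{5m}(x)$ may be. Define $A^-$ likewise for white. By Theorem \ref{main}(ii) and \eqref{desc}, both events have probability at least $c$ at $q_0$, with $c$ independent of $m$. After shrinking $\cN$, they have probability at least $c/2$ on $\cN$.

On $A^+$, raising the variables in $B_{2m}(x)$ keeps the circuit black. By Lemma \ref{basic}(c), it changes no colour outside the circuit. Any black crossing can be rerouted along the circuit, so $f_R$ is unchanged. The corresponding statement holds on $A^-$ for lowering. So Lemma \ref{shield} applies with $U=B_{2m}(x)$ and $V=B_{5m}(x)$. Together with \eqref{total}, it gives
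\[
\sum_{x\text{ interior}}\BE\Pi_x\le Cm^2\sum_vI_v\le C_1m^2\sum_{x\text{ even}}Z_x ,
\]
where $C_1$ does not depend on $m$. We take $m$ so large that $3C_1m^{-8}\le\eps$.

Take expectations in \eqref{local} and sum over the interior sites. For the remaining even sites, use $aZ_x^0+bZ_x^1\ge-Z_x$. This gives, on $\cN$,
\begin{align*}
a\,\partial_uh+b\,\partial_ph
&\ge\eps\sum_{x\text{ interior}}Z_x-\eps\sum_{x\text{ even}}Z_x-\sum_{x\text{ not interior}}Z_x\\
&\ge-2\sum_{x\text{ not interior}}Z_x .
\end{align*}
Let $H_N$ be the average of $\BE f_R$ over $R\in\mathcal R_N$. By \eqref{JI} and Lemma \ref{boundary} with $M=5m+4$,
\[
a\,\partial_uH_N+b\,\partial_pH_N\ge-C(m)\qquad\text{on }\cN,\text{ uniformly in }N .
\]

By Theorem \ref{main}(ii), there is $c_2>0$ with $H_N(q)\ge c_2$ for every critical $q$ and every $N$. We may assume that $(a,b)\ne(0,0)$. Shrink $\cN$, keeping it convex, so that $q,q+\tau(a,b)\in\cN$ forces $\tau\,C(m)\le c_2/2$. If $q\in\cN$ is critical, $\tau>0$ and $q+\tau(a,b)\in\cN$, then $H_N(q+\tau(a,b))\ge c_2/2$ for all $N$. At a subcritical point $H_N\to0$, by exponential decay. So $q+\tau(a,b)$ is not subcritical.
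\end{proof}

\end{document}
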